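\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\weak}{\xrightarrow{w}}
\newcommand{\vague}{\xrightarrow{v}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Cb}{\mathbf C}
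\newcommand{\Db}{\mathbf D}
\newcommand{\Mb}{\mathbf M}
\newcommand{\TT}{\mathcal T}
\newcommand{\pols}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\ee}{\widetilde{\mathsf e}}
\newcommand{\dd}{\mathrm d}
\newcommand{\low}{\overline{\C^-}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A sharp limit theorem for finite free perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite free perpetuity is a monic solution of $p(z)=\E[A^np((z-B)/A)]$.
Le Bihan and Ko\l odziejek showed that its root distribution approximates a free perpetuity when the coefficients are built from finitely many independent nonnegative factors, $\limsup\E[A_n]<1$ and $\limsup\E[B_n]<\infty$.

We allow coefficients given by arbitrary Hermitian matrices $\Ab_n\ge0$ and $\Bb_n$, in the whole nondegenerate range in which the solution is real-rooted. This includes the critical case. If the limit of $\Ab_n$ is neither $0$ nor $1$, we prove that the root distributions converge to the free perpetuity if and only if $\log^+|\Bb_n|$ is uniformly integrable. When this fails by a finite amount, we compute the proportion of roots that escape to infinity and the limit of the remaining ones.

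We also prove that, outside the degenerate cases, a free perpetuity $\X\stackrel d=\A^{1/2}\X\A^{1/2}+\B$ exists if and only if $\tau(\A)\le1$, $\A\ne1$ and $\tau(\log^+|\B|)<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We study the polynomial fixed-point equation
\begin{equation}\label{eq:fix}
p=Tp,\qquad Tp(z):=\E\left[A^n\,p\!\left(\frac{z-B}{A}\right)\right].
\end{equation}
Here $A,B$ are complex random variables with finite $n$th moments and $\deg p\le n$. The expression under the expectation is a polynomial in $A$, so it makes sense for $A=0$ as well. Le Bihan and Ko\l odziejek \cite{LK} introduced the monic solutions of \eqref{eq:fix} under the name finite free perpetuities. In the finite free probability of Marcus, Spielman and Srivastava \cite{MSS}, they play the role of the solutions to
\begin{equation}\label{eq:free}
\X\stackrel d=\A^{1/2}\X\A^{1/2}+\B,\qquad \X\text{ free from }(\A,\B),
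\end{equation}
where $\A\ge0$ and $\B=\B^*$. These are the free perpetuities of Belinschi, Ko\l odziejek and Szpojankowski \cite{BKS}.

The main theorem of \cite{LK}, Theorem 6.3 there, states that the root distributions of the solutions $p_n$ generated by pairs $(A_n,B_n)$ converge to the law of a free perpetuity. It has two kinds of hypotheses. The sequence must be admissible, with $T$ a composition of a fixed number of convolutions $\boxplus_n$, $\boxtimes_n$ by polynomials with nonnegative roots and convergent root distributions. In addition, $\E[A_n^k]<1$ for $1\le k\le n$, and
\begin{equation}\label{eq:old}
\limsup_{n\to\infty}\E[A_n]<1,\qquad \limsup_{n\to\infty}\E[B_n]<\infty .
\end{equation}
This excludes the critical case $\tau(\A)=1$, which is treated in \cite{LK} only for an explicit family of Jacobi polynomials. The limit theorem for matrix perpetuities in \cite{KS} is also subcritical.

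For \eqref{eq:free} itself, existence is proved in \cite{BKS} under several sufficient conditions. These include $\tau(\A)<1$ with integrable $\B\ge0$, and $\tau(\A)=1$ with nonscalar $\A$ and bounded $\B$. It is also pointed out there that existence fails for $\tau(\A)>1$, and that for scalar $\A\in(0,1)$ a logarithmic moment of $\B$ suffices by \cite{Ber}.

We replace these sufficient conditions by criteria, in three steps.

First, we replace admissible pairs by all pairs such that
\[
\E[(z-xA-yB)^n]=\det(z-x\Ab-y\Bb)
\]
for some Hermitian matrices $\Ab\ge0$ and $\Bb$. No relation between the matrices is assumed, and $\Bb$ may be indefinite. Unless $\Bb$ is a multiple of $1-\Ab$, equation \eqref{eq:fix} has a real-rooted solution of degree $n$ only if $\E[A^2]<1$. Conversely, this inequality always yields a real-rooted solution, whose degree drops to $n-1$ when $\E[A]=1$ (Theorem~\ref{thm:real}).

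Second, suppose that $\A\neq0$ and that $\B$ is not a multiple of $1-\A$. We show in Theorem~\ref{thm:free} that \eqref{eq:free} has a solution if and only if
\begin{equation}\label{eq:criterion}
\tau(\A)\le1,\qquad \A\ne1,\qquad \tau(\log^+|\B|)<\infty .
\end{equation}
This is a free counterpart of the classical criteria of Vervaat \cite{Ver} and of Goldie and Maller \cite{GM}.

Third, our main result is Theorem~\ref{thm:main}. Let $\E[A_n^2]<1$, and let the pairs converge to $(\A,\B)$ with $\A\ne0,1$. Then the root distributions of $p_n$ converge weakly to the law of the free perpetuity if and only if
\[
\beta:=\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\operatorname{Tr}\log^+\frac{|\Bb_n|}{K}=0 .
\]
If $0<\beta<\infty$, the proportion of roots lost at infinity is the largest $\theta\le1-\mu_\A(\{0\})$ such that
\[
\int_0^\theta\log S_\A(-t)\,\dd t\le\beta ,
\]
where $S_\A$ is the $S$-transform. We also identify the limit of the other roots. Solutions with nonreal roots are not considered here.

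\subsection*{Structure of the paper}
Section~\ref{sec:pre} contains notation and the facts that we need on $S$-transforms and subordination. Section~\ref{sec:ex} shows the escape of roots in an explicit example. Section~\ref{sec:hyp} deals with a fixed degree, and Section~\ref{sec:free} with the free equation. The main theorem is stated and proved in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:pre}

\subsection{Polynomials and measures}
Throughout, $n\ge2$, and limit statements in $n$ apply equally along subsequences. As in \cite{LK}, $\pols_n(K)$ is the set of monic polynomials of degree $n$ with roots in $K$, $\MM(K)$ is the set of probability measures on $K$, $\meas p$ is the empirical root distribution of $p$, and $p_Y(z)=\E[(z-Y)^n]$. We write $\C^\pm$ for the open half-planes, $\tr$ for the normalized trace, and $e_k$ for the elementary symmetric polynomials. For an $n\times n$ matrix $\Mb$ with eigenvalues $u=(u_1,\dots,u_n)$, we put $\ee_k(\Mb)=e_k(u)/\binom nk$.

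For a finite measure $\mu$ on $\R$ and $z\in\C^+$, let
\[
G_\mu(z)=\int\frac{\mu(\dd x)}{z-x},\qquad \alpha_\mu(z)=\int\arg(z-x)\,\mu(\dd x),
\]
with $\arg\in(0,\pi)$. We write $G_p$, $\alpha_p$ when $\mu=\meas p$. The function $\alpha_\mu$ is bounded and harmonic, and $G_\mu=2i\,\partial_z\alpha_\mu$. For measures of mass at most one, pointwise convergence of the functions $\alpha$, up to additive constants, therefore implies convergence of the Cauchy transforms.

The polarization of $f(\zeta)=\sum_{k=0}^n\binom nkc_k\zeta^k$ is $\sum_kc_ke_k(x_1,\dots,x_n)$. It is the unique symmetric multiaffine polynomial that equals $f$ on the diagonal. The Grace--Walsh--Szeg\H o theorem \cite[Section 3.4]{RS} states that if $f$ has no zeros in $\low$, then its polarization has none in $(\low)^n$.

\subsection{The $S$-transform}
For $\mu\in\MM(\R_{\ge0})$ let $\rho(\mu)=1-\mu(\{0\})$. For $0<t<\rho(\mu)$, define $s_\mu(t)>0$ and $S_\mu$ by
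\begin{equation}\label{eq:S}
\int\frac{s_\mu(t)x}{1+s_\mu(t)x}\,\mu(\dd x)=t,\qquad S_\mu(-t)=\frac{1-t}{t}\,s_\mu(t).
\end{equation}
The function $t\mapsto S_\mu(-t)$ is continuous and nondecreasing. As $t\downarrow0$ it tends to $1/m_1(\mu)$, where $m_1$ denotes the mean. Moreover, $\rho(\mu\boxtimes\nu)=\min\{\rho(\mu),\rho(\nu)\}$, and $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ on the common domain; see \cite{BV,Bel,HM}. Jensen's inequality in \eqref{eq:S} gives
\begin{equation}\label{eq:S>1}
S_\mu(-t)>1\qquad\text{if }m_1(\mu)\le1\text{ and }\mu\ne\delta_1 .
\end{equation}
If $\int\log(1+x)\,\mu(\dd x)<\infty$, we set
\[
\Lambda_\mu(t)=\int_0^t\log S_\mu(-u)\,\dd u\quad\text{for }0\le t\le\rho(\mu),\qquad \Lambda_\mu(t)=\infty\quad\text{for }t>\rho(\mu).
\]
The next two lemmas are forms of the known relation between $S$-transforms and exponential profiles of coefficients; compare \cite{AFPU,JKM}.

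\begin{lemma}\label{lem:var}
Let $H(t)=-t\log t-(1-t)\log(1-t)$. For $0<t<\rho(\mu)$ the integral $\Lambda_\mu(t)$ converges, and
\[
\min_{s>0}\left(\int\log(1+sx)\,\mu(\dd x)-t\log s\right)=H(t)-\Lambda_\mu(t).
\]
The minimum is attained at $s=s_\mu(t)$.
\end{lemma}

\begin{proof}
The minimized function is convex in $\log s$ and stationary at $s_\mu(t)$. Hence the derivative of the minimum in $t$ is $-\log s_\mu(t)=H'(t)-\log S_\mu(-t)$. It remains to see that the minimum tends to $0$ as $t\downarrow0$. It is nonnegative once $s_\mu(t)\le1$, and its upper limit is at most $\inf_s\int\log(1+sx)\,\mu(\dd x)=0$.
\end{proof}

For a matrix $\Cb\ge0$, the ratios $\sigma_k(\Cb)=\ee_{k-1}(\Cb)/\ee_k(\Cb)$, $1\le k\le\operatorname{rank}\Cb$, are nondecreasing by Newton's inequalities. If the spectral distributions of $n\times n$ matrices $\Cb_n\ge0$ converge weakly to $\mu$, then by \cite[Theorem 1.1]{AFPU}
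\begin{equation}\label{eq:AFPU}
\sigma_{k_n}(\Cb_n)\to S_\mu(-t)\qquad\text{whenever }k_n/n\to t\in(0,\rho(\mu)).
\end{equation}

\begin{lemma}\label{lem:coef}
Assume in addition that $\tr\Cb_n\le L$. If $m/n\to t\ne\rho(\mu)$, then $\frac1n\log\ee_m(\Cb_n)\to-\Lambda_\mu(t)$.
\end{lemma}

\begin{proof}
If $t<t'<\rho(\mu)$, then $\log\ee_m=-\sum_{k\le m}\log\sigma_k$, where $1/L\le\sigma_k\le\sigma_{\lfloor t'n\rfloor}$ for large $n$. The claim follows from \eqref{eq:AFPU} by bounded convergence.

If $t>\rho(\mu)$, we use $\ee_m(\Cb_n)\le s^{-m}\det(1+s\Cb_n)$ with $s\ge1$. The trace bound makes $\log(1+sx)$ uniformly integrable. So the upper limit is at most
\[
\int\log(1+sx)\,\mu(\dd x)-t\log s\le L+(\rho(\mu)-t)\log s ,
\]
and we let $s\to\infty$.
\end{proof}

\subsection{Affine maps of free random variables}\label{sec:sub}
Operators are affiliated with a sufficiently large tracial $W^*$-probability space $(\mathcal A,\tau)$, and $\mu_\X$ is the law of $\X$. We abbreviate $S_{\mu_\X}$ and $\Lambda_{\mu_\X}$ to $S_\X$ and $\Lambda_\X$. We use the basic properties of the measure topology \cite{FK}. It is complete, and sums and products preserve boundedness in measure. The product of a null sequence and a bounded one is null. Adding a null sequence does not change a limit in law.

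Fix $\A\ge0$ and $\B=\B^*$. For $\nu\in\MM(\R)$, let $\TT\nu$ be the law of $\A^{1/2}\X\A^{1/2}+\B$, where $\X\sim\nu$ is free from $(\A,\B)$. Thus \eqref{eq:free} reads $\TT\nu=\nu$.

Suppose that $\tau(\A)<\infty$. For $z\in\C^+$ and $\zeta\in\low$, the operator $z-\B-\zeta\A$ has imaginary part at least $\im z$. Hence it has an inverse $R=R(z,\zeta)$ of norm at most $1/\im z$. Put
\[
g(z,\zeta)=\tau(R),\qquad h(z,\zeta)=\tau(\A R).
\]
By the resolvent identity, $g$ and $h$ are continuous, they are holomorphic on $\C^+\times\C^-$, and $\partial_\zeta g=\tau(R\A R)=-\partial_zh$. Consequently,
\begin{equation}\label{eq:gh}
|h|\le\frac{\tau(\A)}{\im z},\qquad|\partial_\zeta g|\le\frac{\tau(\A)}{(\im z)^2},\qquad h(z,\zeta)=\int_z^{z+i\infty}\partial_\zeta g(w,\zeta)\,\dd w .
\end{equation}

\begin{theorem}[\cite{BKS}, Theorem 1.4]\label{thm:sub}
Let $0<\tau(\A)<\infty$, and let $\nu\in\MM(\R)$ be non-Dirac. There are holomorphic maps $\omega\colon\C^+\to\C^+$ and $\zeta\colon\C^+\to\C^-$ such that
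\begin{equation}\label{eq:sub}
G_\nu(\omega(z))=\frac1{\omega(z)-\zeta(z)}=h(z,\zeta(z)),\qquad G_{\TT\nu}(z)=g(z,\zeta(z)).
\end{equation}
\end{theorem}

In \cite{BKS} the maps are denoted by $\mathsf f$ and $-f$, and $\A$ is nonscalar. For scalar $\A$ the statement is the usual subordination for $\boxplus$ \cite{Biane}.

We have $-\im R=R^*(\im z+|\im\zeta|\A)R$. The Cauchy--Schwarz inequality then gives
\[
-\im h=\im z\,\|R\A^{1/2}\|_2^2+|\im\zeta|\,\|\A^{1/2}R\A^{1/2}\|_2^2\ge\left(\frac{\im z}{\tau(\A)}+|\im\zeta|\right)|h|^2 .
\]
Since $\omega=\zeta+1/h$, it follows that
\begin{equation}\label{eq:imomega}
\im\omega(z)\ge\im z/\tau(\A).
\end{equation}

\section{Motivating example}\label{sec:ex}

A single large root of $p_B$ can send a positive proportion of the roots of the perpetuity to infinity. Fix $a\in(0,1)$ and $b>0$, and let
\[
A_n=a,\qquad p_{B_n}(z)=z^{n-1}(z-e^{bn}).
\]
Then $\meas{p_{B_n}}\weak\delta_0$, and the limiting free perpetuity is $\X=0$. We have $\E[B_n]=e^{bn}/n$ and $\E[B_n^k]=0$ for $2\le k\le n$. So the solution $\sum_k(-1)^k\binom nkm_kz^{n-k}$ of \eqref{eq:fix} is given by
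\[
m_0=1,\qquad(1-a^k)\,m_k=\frac kn\,a^{k-1}e^{bn}\,m_{k-1}.
\]
Its roots $\lambda_1\ge\dots\ge\lambda_n$ are nonnegative by \cite[Theorem 5.11]{LK}. Thus $m_k\le\lambda_1\cdots\lambda_k\le2^nm_k$, and
\[
\log(\lambda_1\cdots\lambda_k)=bnk-\tfrac12k^2\log(1/a)+O(n).
\]
By monotonicity, $\frac1n\log\lambda_{\lfloor tn\rfloor}\to b-t\log(1/a)$ for $0<t<1$. Therefore
\[
\meas{p_n}\vague(1-\theta)\delta_0,\qquad\theta=\min\left\{1,\frac b{\log(1/a)}\right\},
\]
where $\vague$ denotes vague convergence. Here $\beta=b$ and $\Lambda_{\delta_a}(t)=t\log(1/a)$, in agreement with the formula in the introduction.

\section{Hyperbolic pairs}\label{sec:hyp}

\subsection{Definition and basic properties}

\begin{definition}
A pair $(A,B)$ is $n$-hyperbolic if $p_A\in\pols_n(\R_{\ge0})$ and $p_{xA+B}\in\pols_n(\R)$ for all $x\in\R$.
\end{definition}

Since $T$ maps $(z-x)^n$ to $p_{xA+B}$, the second condition is necessary for $T$ to preserve real-rootedness.

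We use the Helton--Vinnikov theorem \cite{HV,LPR}: a real homogeneous polynomial in $(z,x,y)$ of degree $n$, monic and real-rooted in $z$ for all real $x,y$, equals $\det(z-x\Ab-y\Bb)$ for some real symmetric $n\times n$ matrices. Hence $(A,B)$ is $n$-hyperbolic exactly when
\begin{equation}\label{eq:det}
\E[(z-xA-yB)^n]=\det(z-x\Ab-y\Bb)
\end{equation}
with Hermitian $\Ab\ge0$ and $\Bb$. In particular, $\E[A^k]=\ee_k(\Ab)$.

\begin{remark}
Every such pair of matrices occurs in \eqref{eq:det}. Indeed, the real part of a nonconstant polynomial on $\C^2$ is unbounded above. So the vectors $(a^ib^j)_{1\le i+j\le n}$, $a,b\in\C$, lie in no half-space, and their convex hull is the whole space.

The class is larger than the one in \cite{LK} even when $\Bb\ge0$. An admissible pair whose factors have nonnegative roots satisfies $\E[AB]\le\E[A]\E[B]$, because $\E[D^2]\le\E[D]^2$ for each factor $D$. In contrast, $\Ab\Bb=0$ gives $\E[AB]=\frac n{n-1}\E[A]\E[B]$.
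\end{remark}

Let $Q(z,\zeta)=\det(z-\Bb-\zeta\Ab)$, and let $P(z;x)$, $x\in\C^n$, be its polarization in $\zeta$. Put $\Mb(z)=\Ab^{1/2}(z-\Bb)^{-1}\Ab^{1/2}$. We have
\[
Tz^{n-k}=\E[A^k(z-B)^{n-k}],\qquad Q(z,\zeta)=p_B(z)\det(1-\zeta\Mb(z)).
\]
Hence, for $p(z)=\prod_{j=1}^n(z-x_j)$,
\begin{equation}\label{eq:P}
Tp(z)=P(z;x)=p_B(z)\sum_{k=0}^n(-1)^ke_k(x)\,\ee_k(\Mb(z)).
\end{equation}
Part (i) of the next lemma is a case of the theory of Borcea and Br\"and\'en \cite{BB}.

\begin{lemma}\label{lem:P}
Let $(A,B)$ be $n$-hyperbolic, $z\in\C^+$ and $x\in(\low)^n$.
\begin{itemize}
\item[(i)] $P(z;x)\ne0$. In particular, $T$ preserves $\pols_n(\R)$.
\item[(ii)] $|\partial_{x_j}\log P(z;x)|\le\E[A]/\im z$.
\item[(iii)] For $p\in\pols_n(\R)$, the number $\alpha_{Tp}(z)$ is nondecreasing in each root of $p$. It changes by at most $\pi/n$ when one root is moved.
\item[(iv)] If $p,q\in\pols_n(\R)$ share all but at most $\varepsilon n$ roots, then $|G_{Tp}(z)-G_{Tq}(z)|\le4\varepsilon/\im z$.
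\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $Q(z,\cdot)$ has no zeros in $\low$, so (i) follows from the Grace--Walsh--Szeg\H o theorem.

Let $\varphi(z)=-\partial_{x_j}\log P(z;x)$. Adding $\xi$ to $x_j$ multiplies $P$ by $1-\xi\varphi(z)$. This factor is nonzero for $\xi\in\low$, so $\im\varphi\le0$ on $\C^+$. Comparing leading coefficients gives $z\varphi(z)\to\E[A]$ as $z\to\infty$. Thus $\varphi$ is the Cauchy transform of a positive measure of mass $\E[A]$, which proves (ii).

For real $x$, $n\alpha_{Tp}(z)$ is a continuous branch of $\arg P(z;x)$. Its derivative in $x_j$ is $-\im\varphi\ge0$. The argument of a nonvanishing affine function of a real variable varies by at most $\pi$, so (iii) holds. Part (iv) is the gradient estimate for the harmonic function $\alpha_{Tp}-\alpha_{Tq}$, which is bounded by $\pi\varepsilon$.
\end{proof}

The iterate $T^N$ corresponds to the composition of $N$ independent copies of $x\mapsto Ax+B$. Its slope and intercept again form an $n$-hyperbolic pair, by (i) and because $\boxtimes_n$ preserves nonnegative roots. So (iii) also holds for $T^N$.

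\subsection{Real-rooted finite free perpetuities}

\begin{theorem}\label{thm:real}
Let $(A,B)$ be $n$-hyperbolic. Put $d=n$ if $\E[A]\ne1$, and $d=n-1$ if $\E[A]=1$.
\begin{itemize}
\item[(i)] If $\E[A^2]<1$, then $T$ has a unique monic fixed point $p$ of degree $d$, and its roots are real. They are nonnegative if $\E[A]\le1$ and $\Bb\ge0$.
\item[(ii)] If $\E[A^2]\ge1$ and $\Bb\notin\R(1-\Ab)$, then $T$ has no fixed point in $\pols_n(\R)$.
\end{itemize}
\end{theorem}

We call $p$ the finite free perpetuity generated by $(A,B)$. For $d=n-1$ it is the reduced perpetuity of \cite[Section 5.1]{LK}. By Maclaurin's inequality, $\E[A^2]<1$ holds whenever $\E[A]\le1$ and $\Ab\ne1$.

\begin{proof}
(i) The operator $T$ is triangular in the basis $(z^{n-k})_k$, with diagonal entries $\E[A^k]$. By Maclaurin's inequalities, $0\le\E[A^k]\le\E[A^2]^{k/2}<1$ for $k\ge2$. So $1-T$ is invertible on polynomials of degree less than $d$, while $\deg(Tz^d-z^d)<d$. This gives existence and uniqueness.

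Let $p^\circ$ be the sum of the terms of $p$ of degree at least $n-1$. It equals $z^{n-1}$ if $d=n-1$, and $z^{n-1}(z-n\E[B]/(1-\E[A]))$ otherwise. In both cases it is real-rooted. On polynomials of degree at most $n-2$, the spectral radius of $T$ is less than one. Therefore
\[
T^Np^\circ-p=T^N(p^\circ-p)\to0 .
\]
The closure of $\R\cdot\pols_n(\R)$ consists of $0$ and the real polynomials of degree at most $n$ with real roots. It is $T$-invariant by Lemma~\ref{lem:P}(i), so it contains $p$.

If $\Bb\ge0$, $z<0$ and all $x_j\ge0$, then $\Mb(z)\le0$, and the sum in \eqref{eq:P} is at least $1$. So $T$ preserves $\pols_n(\R_{\ge0})$, and the same argument gives the last claim.

(ii) Let $p\in\pols_n(\R)$ be a fixed point with roots $x_j$, and put $m_k=e_k(x)/\binom nk$. Comparing the coefficients of $z^{n-1}$ and $z^{n-2}$ gives
\[
m_1=\E[m_1A+B],\qquad(1-\E[A^2])(m_2-m_1^2)=\E[(m_1A+B)^2]-m_1^2 .
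\]
We have $m_2-m_1^2=-\frac1{n(n-1)}\sum_j(x_j-m_1)^2$. The same identity applies to the eigenvalues of $m_1\Ab+\Bb$. Hence
\[
(1-\E[A^2])\,\frac1n\sum_j(x_j-m_1)^2=\tr\big[(\Bb-m_1(1-\Ab))^2\big]>0,
\]
which forces $\E[A^2]<1$.
\end{proof}

\section{Free perpetuities}\label{sec:free}

Let $(\A_j,\B_j)_{j\ge1}$ be free copies of $(\A,\B)$, and put
\[
\Pi_N=\A_1^{1/2}\cdots\A_N^{1/2},\qquad\Ss_N=\sum_{j=1}^N\Pi_{j-1}\B_j\Pi_{j-1}^*,
\]
with $\Pi_0=1$. If $\X\sim\nu$ is free from these copies, then
\begin{equation}\label{eq:iter}
\Pi_N\X\Pi_N^*+\Ss_N\sim\TT^N\nu .
\end{equation}
The following lemma is a consequence of the law of large numbers in \cite{HM}; see also \cite[Section 3.1]{BKS}. We include a direct proof.

\begin{lemma}\label{lem:Pi}
If $\tau(\A)\le1$ and $\A\ne1$, then $\Pi_N\to0$ in measure. If $1<\tau(\A)\le\infty$, there are $r_N\to\infty$ such that $\liminf_N\mu_{|\Pi_N|}((r_N,\infty))>0$.
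\end{lemma}

\begin{proof}
We may assume $\A\ne0$. The law of $|\Pi_N|^2$ is $\mu_N=\mu_\A^{\boxtimes N}$. For $0<t<\rho(\mu_\A)$, let $s_N=s_{\mu_N}(t)=\frac t{1-t}S_\A(-t)^N$. By \eqref{eq:S},
\[
\mu_N\big((s_N^{-1},\infty)\big)\le2t,\qquad\mu_N\big((s_N^{-1/2},\infty)\big)\ge t-s_N^{1/2}.
\]
In the first case $s_N\to\infty$ for every $t$, by \eqref{eq:S>1}. In the second case $s_N\to0$ for small $t$.
\end{proof}

Note that $\TT\delta_c=\delta_c$ if and only if $\B=c(1-\A)$.

\begin{theorem}\label{thm:free}
Let $\A\ge0$ and $\B=\B^*$.
\begin{itemize}
\item[(i)] If \eqref{eq:criterion} holds, then $\Ss_N$ converges in measure, and the law of the limit is the unique fixed point of $\TT$.
\item[(ii)] If $\A\ne0$, $\B\notin\R(1-\A)$ and $\TT$ has a fixed point, then \eqref{eq:criterion} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume $\A\ne0$. Since $\Ss_N$ is linear in $\B=\B_+-\B_-$, it suffices to prove convergence for $\B\ge0$. Then $\Ss_N$ increases, and we first show that it is bounded in measure.

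For $s>0$, the functional $\ell_s(\Y)=\tau(\log(1+s\Y))$ is monotone and subadditive on positive operators \cite[Section 4]{FK}. Operators with a finite logarithmic moment form an algebra \cite[Section 2]{HS}, so all values of $\ell_s$ below are finite. Let $\X\sim\mu_{\Ss_N}$ be free from $(\A,\B)$, and let $\Y=\A^{1/2}\X\A^{1/2}$. Then $\Y+\B\sim\mu_{\Ss_{N+1}}$, so
\[
\ell_s(\X)\le\ell_s(\Y+\B)\le\ell_s(\Y)+\ell_s(\B).
\]
Put $t=\tau(s\Y(1+s\Y)^{-1})$. If $\Y\ne0$, we apply Lemma~\ref{lem:var} to $\Y$ and to $\X$ and obtain
\[
\ell_s(\Y)-t\log s=H(t)-\Lambda_\X(t)-\Lambda_\A(t)\le\ell_s(\X)-t\log s-\Lambda_\A(t).
\]
Thus, also when $\Y=0$,
\[
\Lambda_\A(t)\le\tau(\log(1+s\B)).
\]
The right-hand side tends to $0$ as $s\downarrow0$, and $\Lambda_\A$ is strictly increasing by \eqref{eq:S>1}. Hence $t\to0$ uniformly in $N$. Since
\[
\mu_{\Ss_{N+1}}\big((2/s,\infty)\big)\le2t+\mu_\B\big((1/s,\infty)\big),
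\]
the sequence $(\Ss_N)$ is bounded in measure.

The positive operators $(1+\Ss_N)^{-1}$ decrease, so they converge in $L^1$. The identity
\[
\Ss_M-\Ss_N=(1+\Ss_M)\big[(1+\Ss_N)^{-1}-(1+\Ss_M)^{-1}\big](1+\Ss_N)
\]
now shows that $(\Ss_N)$ is Cauchy in measure.

For general $\B$, splitting off the first term of the series shows that the law of its sum is a fixed point. By \eqref{eq:iter} and Lemma~\ref{lem:Pi}, every fixed point equals $\lim_N\mu_{\Ss_N}$; compare \cite[Theorem 4.2]{BKS}.

(ii) Let $\TT\nu=\nu$. By assumption, $\nu$ is non-Dirac. If $\A=1$, then $\nu\boxplus\mu_\B=\nu$, and additivity of the $R$-transform gives $\B=0$. This is excluded, so $\A\ne1$.

Suppose that $\tau(\A)>1$. We symmetrize, as in the classical theory. Let $\X,\X'\sim\nu$ and the pairs $(\A_j,\B_j)$ be free. Then $\Y=\X-\X'$ is nonscalar. By \eqref{eq:iter}, $\Pi_N\Y\Pi_N^*$ is a difference of two operators with law $\nu$. So it is bounded in measure, and so is $|\Pi_N|\Y|\Pi_N|$. Let $\Pp_N$ be the spectral projection of $|\Pi_N|$ for the interval $(r_N,\infty)$ of Lemma~\ref{lem:Pi}. Then $\Pp_N\Y\Pp_N\to0$ in measure, while $t_N=\tau(\Pp_N)$ stays away from $0$.

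Apply Theorem~\ref{thm:sub} to the pair $(\Pp_N,0)$ and the law $\mu_\Y$, at $z=i$. It gives points $\omega_N,\zeta_N$ with
\[
\frac{1-t_N}i+\frac{t_N}{i-\zeta_N}\to\frac1i,\qquad\omega_N=\zeta_N+\frac{i-\zeta_N}{t_N},\qquad\zeta_N=\omega_N-\frac1{G_{\mu_\Y}(\omega_N)} .
\]
By the first relation, $\zeta_N\to0$. By the second, $\omega_N$ stays in a compact subset of $\C^+$. This contradicts the third, because $\im(w-1/G_{\mu_\Y}(w))<0$ on $\C^+$ for a non-Dirac law. Hence $\tau(\A)\le1$.

It remains to prove the moment condition. Let $\omega,\zeta$ be the maps of Theorem~\ref{thm:sub} for $(\A,\B)$ and $\nu$, and set
\[
\Phi(z)=-\int_0^{\zeta(z)}h(z,\xi)\,\dd\xi+\int_z^{\omega(z)}G_\nu(w)\,\dd w-\log(\omega(z)-\zeta(z)).
\]
By \eqref{eq:sub}, the terms of $\Phi'$ containing $\omega'$ and $\zeta'$ cancel. Since $\partial_zh=-\partial_\zeta g$ and $\TT\nu=\nu$, we are left with
\[
\Phi'(z)=g(z,\zeta(z))-g(z,0)-G_\nu(z)=-G_{\mu_\B}(z).
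\]
Integrating from $i$ to $iy$ gives
\begin{equation}\label{eq:Phi}
\re\Phi(iy)+\log y-\re\Phi(i)=\int\log\frac{|i-x|}{|i-x/y|}\,\mu_\B(\dd x).
\end{equation}

Let $y\to\infty$. By \eqref{eq:imomega} and the Nevanlinna representation, $\omega(iy)/(iy)\to c\in[1,\infty)$. So $\omega-\zeta=1/G_\nu(\omega)\sim icy$ and $\zeta(iy)=o(y)$. The two integrals in $\Phi(iy)$ run over segments of length $O(y)$, on which the integrands are bounded by $1/y$. Thus the left-hand side of \eqref{eq:Phi} is bounded. The right-hand side increases to $\int\log|i-x|\,\mu_\B(\dd x)$, which is therefore finite.
\end{proof}

\section{Approximation of free perpetuities}\label{sec:approx}

\begin{definition}\label{def:conv}
A sequence of $n$-hyperbolic pairs $(A_n,B_n)$ converges to $(\A,\B)$ if $\sup_n\E[A_n]<\infty$ and
\[
\meas{p_{xA_n+yB_n}}\weak\mu_{x\A+y\B}\qquad\text{for all }x,y\ge0 .
\]
\end{definition}

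We fix such a sequence and a constant $L\ge1$ with $\E[A_n]\le L$. Then $\tau(\A)\le L$. We write $\rho=\rho(\mu_\A)$. The objects $T_n,Q_n,P_n,\Mb_n$ belong to the $n$th pair, and $g_n,h_n$ are the functions of Section~\ref{sec:sub} for $(\Ab_n,\Bb_n)$ and $\tr$. Thus $\frac1n\partial_z\log Q_n=g_n$ and $\frac1n\partial_\zeta\log Q_n=-h_n$.

\begin{lemma}\label{lem:mon}
If $\E[A_n^2]<1$ for all $n$, then $L\ge\E[A_n]\ge\E[A_n^2]\ge\dots\ge\E[A_n^n]$ and $\tau(\A)\le1$.
\end{lemma}

\begin{proof}
The first claim is trivial if $\operatorname{rank}\Ab_n\le1$. Otherwise $\sigma_1\sigma_2=1/\E[A_n^2]>1$, where $\sigma_k=\sigma_k(\Ab_n)$. Since the ratios are nondecreasing, $\sigma_k>1$ for $k\ge2$. If $\A\ne0$, then \eqref{eq:AFPU} gives $S_\A\ge1$, and hence $\tau(\A)\le1$.
\end{proof}

If $\E[A_n^2]<1$ and $\A\ne0$, the bound on $\E[A_n]$ in Definition~\ref{def:conv} is automatic. Indeed, $\E[A_n]<\sigma_2\le\sigma_{\lfloor\rho n/2\rfloor}$ for large $n$, and \eqref{eq:AFPU} applies.

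\subsection{Convergence of the affine maps}
For admissible pairs, the next proposition comes from the convergence of $\boxplus_n$ and $\boxtimes_n$ \cite{AFPU,Fujie}. In general $T_n$ does not factor, and we estimate the polarization directly. The truncation step follows the approach of \cite{Fujie}. The last step borrows two ideas from the study of permanents: expansion around a point where the linear terms vanish \cite{McC}, and continuation through a zero-free region \cite{Bar}.

\begin{proposition}\label{prop:cont}
If $q_n\in\pols_n(\R)$ and $\meas{q_n}\weak\nu\in\MM(\R)$, then $\meas{T_nq_n}\weak\TT\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: convergence of $g_n$ and $h_n$.}
By \eqref{eq:gh}, the functions $g_n(z,\cdot)$ are uniformly Lipschitz on $\low$, and they are uniformly bounded. Every limit point is holomorphic on $\C^-$ and agrees with $g(z,\cdot)$ on $[0,\infty)$. By Schwarz reflection, it equals $g(z,\cdot)$. So $g_n\to g$ on $\C^+\times\low$. In particular,
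\begin{equation}\label{eq:dirac}
\meas{T_n(z-c)^n}\weak\TT\delta_c\qquad\text{for all }c\in\R .
\end{equation}
Dominated convergence in \eqref{eq:gh} gives $h_n\to h$ on $\C^+\times\C^-$.

\emph{Step 2: reductions.}
Let $\pm K$ be continuity points of $\nu$, and replace the roots of $q_n$ outside $[-K,K]$ by $0$. By Lemma~\ref{lem:P}(iv), this changes $G_{T_nq_n}(z)$ asymptotically by at most $4\nu(\{|x|>K\})/\im z$. On the free side, $\X\mathbf 1_{\{|\X|\le K\}}\to\X$ in measure as $K\to\infty$. So we may assume that all roots $x_1,\dots,x_n$ of $q_n$ lie in $[-K,K]$.

If $\nu=\delta_c$, then $\frac1n\sum_j|x_j-c|\to0$. By Lemma~\ref{lem:P}(ii), $\alpha_{T_nq_n}-\alpha_{T_n(z-c)^n}\to0$, and \eqref{eq:dirac} gives the claim. If $\A=0$, then by Lemma~\ref{lem:P}(iii) the function $\alpha_{T_nq_n}$ lies between $\alpha_{T_n(z+K)^n}$ and $\alpha_{T_n(z-K)^n}$. Both tend to $\alpha_{\mu_\B}$ by \eqref{eq:dirac}. In all other cases Theorem~\ref{thm:sub} applies.

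\emph{Step 3: centering.}
Fix $z\in\C^+$, and write $\omega=\omega(z)$, $\zeta=\zeta(z)$. The M\"obius map
\[
s(x)=\frac{x-\zeta}{\omega-x},\qquad\text{with inverse}\qquad x(s)=\frac{\zeta+\omega s}{1+s},
\]
takes $\C^-$ onto a bounded open disc $D$, with $0\in D$ and $-1=s(\infty)\in\partial D$. Define
\[
F_n(s_1,\dots,s_n)=\frac{P_n(z;x(s_1),\dots,x(s_n))}{Q_n(z,\zeta)}\prod_{j=1}^n(1+s_j).
\]
This is a symmetric multiaffine polynomial. By Lemma~\ref{lem:P}(i), it has no zeros in $D^n$. On the diagonal it equals $\prod_j(1+sv_j)$, where the $v_j$ are the eigenvalues of $1-(\omega-\zeta)\Ab_nR_n$ and $R_n=(z-\Bb_n-\zeta\Ab_n)^{-1}$. Hence
\[
F_n(s)=\sum_{k=0}^n\binom nk^{-1}e_k(s)\,e_k(v).
\]

From now on $s_j=s(x_j)$. We have $\det(1-\xi\Ab_nR_n)=Q_n(z,\zeta+\xi)/Q_n(z,\zeta)\ne0$ for $|\xi|\le|\im\zeta|$, which bounds the eigenvalues of $\Ab_nR_n$. Thus
\[
|s_j|,\ |v_j|\le C:=1+\frac{|\omega-\zeta|}{\min\{\im\omega,|\im\zeta|\}} .
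\]
The subordination equations \eqref{eq:sub} say that both vectors are asymptotically centered:
\[
\frac1n\sum_js_j=(\omega-\zeta)G_{q_n}(\omega)-1\to0,\qquad\frac1n\sum_jv_j=1-(\omega-\zeta)h_n(z,\zeta)\to0 .
\]
Let $\eta_n\to0$ bound the moduli of these two averages. We use $|1+u|\le\exp(\re u+|u|^2/2)$ and Cauchy's estimate for $\prod_j(1+ws_j)$ on the circle $|w|=C^{-1}\sqrt{k/n}$. This gives
\[
|e_k(s)|\le e^{n\eta_n}(eC^2n/k)^{k/2},\qquad1\le k\le n,
\]
and the same bound holds for $e_k(v)$. Since $\binom nk\ge(n/k)^k$, we obtain
\begin{equation}\label{eq:small}
|F_n(ts)|\le2e^{2n\eta_n}\qquad\text{for }|t|\le(2eC^2)^{-1}.
\end{equation}

\emph{Step 4: continuation.}
Let $u_n(t)=\frac1n\log|F_n(ts)|$. Then $u_n(0)=0$ and $u_n(t)\le\log(1+C^2|t|)$. Choose $r>0$ with $\{|w|<r\}\subset D$. Since $D$ is convex and $s_j\in\overline D$, we have $ts_j\in D$ for every $t$ in the domain
\[
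\Omega=\bigcup_{0\le t_0<1}\{t\in\C\colon|t-t_0|<(1-t_0)r/C\}.
\]
So the $u_n$ are harmonic on $\Omega$, and by Harnack's inequality they form a precompact family. By \eqref{eq:small}, every limit point has a local maximum at $0$, and hence vanishes identically. Thus $u_n\to0$ on $[0,1)$.

The compact set $\{ts(x)\colon t\in[0,1],\ x\in[-K,K]\}$ is contained in $\overline D\setminus\{-1\}$. By Lemma~\ref{lem:P}(ii), the $u_n$ are therefore uniformly Lipschitz on $[0,1]$. It follows that
\[
u_n(1)=\frac1n\log\left|\frac{T_nq_n(z)}{Q_n(z,\zeta(z))\,q_n(\omega(z))}\right|+\log|\omega(z)-\zeta(z)|\longrightarrow0 .
\]
As functions of $z$, these expressions are harmonic and locally uniformly bounded above. So their derivatives also tend to zero:
\[
G_{T_nq_n}(z)-g_n(z,\zeta)+h_n(z,\zeta)\zeta'-G_{q_n}(\omega)\omega'+\frac{\omega'-\zeta'}{\omega-\zeta}\longrightarrow0 .
\]
By Step 1 and \eqref{eq:sub}, this means that $G_{T_nq_n}(z)\to G_{\TT\nu}(z)$.
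\end{proof}

\subsection{Roots near infinity}
Weak limits do not detect a few very large roots of $p_{B_n}$. To measure their effect, we compare the sizes of $T_nq_n$ and $q_n$. The following proposition will be applied after a rescaling that sends almost all roots to $0$ or $\infty$.

\begin{proposition}\label{prop:growth}
Assume that $\E[A_n^2]<1$ and $\B=0$. Let $q_n\in\pols_n(\R)$ satisfy $\meas{q_n}\to(1-\theta)\delta_0+\theta\delta_\infty$ weakly on $\R\cup\{\infty\}$, and put
\[
c_n=\frac1n\log\left|\frac{T_nq_n(i)}{q_n(i)\,p_{B_n}(i)}\right| .
\]
Then $\limsup_nc_n\le-\Lambda_\A(\theta)$. If $\theta<\rho$, then $c_n\to-\Lambda_\A(\theta)$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_n$ be the roots of $q_n$, and let $a_k=\E[A_n^k]$.

\emph{Upper bound.}
Since $\|(i-\Bb_n)^{-1}\|\le1$, taking traces on the $k$th exterior power gives $|\ee_k(\Mb_n(i))|\le\ee_k(\Ab_n)=a_k$. By \eqref{eq:P},
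\[
e^{nc_n}\le\frac{\sum_ka_k\,e_k(|x_1|,\dots,|x_n|)}{\prod_j|i-x_j|} .
\]
For $0<r\le1$, the function $\log\frac{1+r|x|}{|i-x|}$ is continuous on $\R\cup\{\infty\}$. So its average over the roots tends to $\theta\log r$. If $\theta=0$, the bound follows from $a_k\le L$ by taking $r=1$.

Otherwise, let $0<t<\theta$ with $t\ne\rho$, and put $l=\lfloor tn\rfloor$. By Lemma~\ref{lem:mon}, $a_k\le a_l+Lr^{k-l}$ for all $k$. Hence
\[
e^{nc_n}\le a_l\prod_j\frac{1+|x_j|}{|i-x_j|}+Lr^{-l}\prod_j\frac{1+r|x_j|}{|i-x_j|} .
\]
Lemma~\ref{lem:coef} gives $\limsup_nc_n\le\max\{-\Lambda_\A(t),(\theta-t)\log r\}$. We let $r\downarrow0$, and then $t\uparrow\theta$.

\emph{Lower bound.}
Let $x_1,\dots,x_m$ be the roots of modulus greater than $1$, and put $x'=(x_1,\dots,x_m,0,\dots,0)$. Then
\[
m/n\to\theta,\qquad\sum_{j>m}|x_j|=o(n),\qquad\log|q_n(i)|=\log|x_1\cdots x_m|+o(n).
\]
By Lemma~\ref{lem:P}(ii), $\log|T_nq_n(i)|=\log|P_n(i;x')|+o(n)$.

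Write $\Mb_n(i)=\Db_n-i\Cb_n$, where $\Db_n$ is Hermitian and $\Cb_n=\Ab_n^{1/2}(1+\Bb_n^2)^{-1}\Ab_n^{1/2}$. By \eqref{eq:P}, $P_n(i;x')/p_{B_n}(i)=f(-i)$, where
\[
f(w)=\sum_{k=0}^m(-1)^ke_k(x')\,\ee_k(\Db_n+w\Cb_n).
\]
We claim that
\begin{equation}\label{eq:lower}
|f(-i)|\ge|x_1\cdots x_m|\;\ee_m(\Cb_n).
\end{equation}
By continuity, it suffices to prove this with $\Cb_n$ replaced by a positive definite matrix. Then $f$ is a real polynomial of degree $m$, and the right-hand side of \eqref{eq:lower} is the modulus of its leading coefficient. For $w\in\C^-$, the eigenvalues of $\Db_n+w\Cb_n$ lie in $\C^-$. So $\zeta\mapsto\det(1-\zeta(\Db_n+w\Cb_n))$ has no zeros in $\low$. Its polarization at $x'$ is $f(w)$, which is therefore nonzero. Thus all zeros of $f$ are real. They are at distance at least $1$ from $-i$, and \eqref{eq:lower} follows.

We have shown that $c_n\ge\frac1n\log\ee_m(\Cb_n)+o(1)$. The spectral distributions of $\Ab_n$ are tight, and those of $\Bb_n$ tend to $\delta_0$. So $\Ab_n-\Cb_n$ is the sum of a matrix of rank $o(n)$ and a matrix of norm $o(1)$, and the spectral distribution of $\Cb_n$ tends to $\mu_\A$. Since $\tr\Cb_n\le L$, Lemma~\ref{lem:coef} completes the proof.
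\end{proof}

\subsection{The limit theorem}
Assume that $\E[A_n^2]<1$, and let $p_n$ be the finite free perpetuity generated by $(A_n,B_n)$. Put
\[
b_n(K)=\int\log^+\frac{|x|}K\;\meas{p_{B_n}}(\dd x),\qquad t_n(K)=\meas{p_n}(\{|x|>K\}),
\]
and
\[
\beta=\lim_{K\to\infty}\limsup_{n\to\infty}b_n(K),\qquad\theta=\lim_{K\to\infty}\limsup_{n\to\infty}t_n(K).
\]
Thus $\beta=0$ means that $\log^+|x|$ is uniformly integrable with respect to the measures $\meas{p_{B_n}}$, and $\theta=0$ means that $(\meas{p_n})_n$ is tight.

\begin{theorem}\label{thm:main}
Let $(A_n,B_n)$ be $n$-hyperbolic pairs with $\E[A_n^2]<1$, converging to $(\A,\B)$ with $\A\ne1$.
\begin{itemize}
\item[(i)] If $\beta=0$, then \eqref{eq:free} has a solution $\X$, unique in law, and
\[
\meas{p_n}\weak\mu_\X .
\]
Conversely, if $\A\ne0$ and $(\meas{p_n})_n$ is tight, then $\beta=0$.
\item[(ii)] If $\beta<\infty$, then
\[
\theta=\Theta(\beta):=\max\left\{t\in[0,\rho]\colon\int_0^t\log S_\A(-u)\,\dd u\le\beta\right\}.
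\]
If $\beta=\infty$, then $\theta\ge\rho$.
\item[(iii)] Suppose that $\beta=\lim_K\liminf_nb_n(K)<\infty$. Then $\meas{p_n}$ converges vaguely to a measure $\nu_\theta$ of mass $1-\theta$. It is determined by
\[
\mu_{\K_N\Ss_N\K_N}\weak\nu_\theta+\theta\delta_0\qquad\text{as }N\to\infty .
\]
Here $\K_N$ is the kernel projection of $\Pi_N\Pp\,\Pi_N^*$, and $\Pp$ is a projection of trace $\theta$ free from $(\A_j,\B_j)_j$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mon}, $\tau(\A)\le1$. So by \eqref{eq:S>1}, $\Lambda_\A\colon[0,\rho]\to[0,\infty]$ is continuous and strictly increasing, and it is finite on $[0,\rho)$. In particular, $\Theta$ is well defined and nondecreasing.

If $\deg p_n=n-1$, we replace $p_n$ by $(z-r_n)p_n$ with $r_n$ large. This does not affect the assertions. As $r\to\infty$, we have $T_n^N[(1-z/r)p_n]\to p_n$ for every $N$. So in all cases we may assume that $p_n\in\pols_n(\R)$ and
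\begin{equation}\label{eq:almost}
\left|\frac{T_n^Np_n(z)}{p_n(z)}-1\right|\le\frac1n\qquad\text{for }N\le n,\quad|z|\le n,\quad\im z\ge\frac1n .
\end{equation}

\emph{Proof of (ii).}
Call a subsequence regular if $b_n(K)$ and $t_n(K)$ converge in $[0,\infty]$ along it, for every $K\in\N$. Denote by $\beta'$ and $\theta'$ the values of $\beta$ and $\theta$ for such a subsequence. Along it, choose integers $K_n\to\infty$ so slowly that $y_n:=K_n^2\le n$ and
\[
b_n(y_n)\to\beta',\qquad t_n(K_n)\to\theta',\qquad t_n(K_n^3)\to\theta' .
\]
The pairs $(A_n,B_n/y_n)$ converge to $(\A,0)$. The root distributions of $q_n(z)=y_n^{-n}p_n(y_nz)$ tend to $(1-\theta')\delta_0+\theta'\delta_\infty$. The operator of the rescaled pair maps $q_n$ to $y_n^{-n}(T_np_n)(y_nz)$. By \eqref{eq:almost} at $z=iy_n$, the quantity in Proposition~\ref{prop:growth} is
\[
c_n=-\int\log\left|i-\frac x{y_n}\right|\meas{p_{B_n}}(\dd x)+o(1)=-b_n(y_n)+o(1).
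\]
The second equality holds because $\log|i-x|-\log^+|x|$ is bounded, continuous and zero at $0$. Proposition~\ref{prop:growth} now gives
\[
\Lambda_\A(\theta')\le\beta',\qquad\text{with equality if }\theta'<\rho .
\]
Hence $\theta'=\Theta(\beta')$ if $\beta'<\infty$, and $\theta'\ge\rho$ if $\beta'=\infty$.

The functions $b_n$ and $t_n$ are nonincreasing. By a diagonal argument, $\beta$ is the maximum of $\beta'$ over regular subsequences, and $\theta$ is the maximum of $\theta'$. Since $\Theta$ is nondecreasing, (ii) follows.

\emph{Proof of (iii).}
Every regular subsequence now has $\beta'=\beta$ and $\theta'=\theta\le\rho$. Pass to one along which $\meas{p_n}\vague\nu$. Then $\nu(\R)=1-\theta$, and it suffices to show that $\mu_{\K_N\Ss_N\K_N}\weak\nu+\theta\delta_0$.

Let $m$ be the number of roots of $p_n$ of modulus greater than $K_n$, and let $m_-$ be the number of negative ones among them. Then $m/n\to\theta$. Fix $N\in\N$ and $r>0$, and let $p_n^\pm$ be obtained by moving all $m$ of these roots to $\pm r$. For large $n$ we have $K_n>r$. Moving the roots one at a time and applying Lemma~\ref{lem:P}(iii) to $T_n^N$, we get
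\begin{equation}\label{eq:sandwich}
\alpha_{T_n^Np_n^+}\ \le\ \alpha_{T_n^Np_n}+\frac{\pi m_-}n\ \le\ \alpha_{T_n^Np_n^-}+\frac{\pi m}n .
\end{equation}

Choose $\X_0\sim\nu+\theta\delta_0$ with $\X_0\Pp=0$, such that $(\X_0,\Pp)$ is free from $(\A_j,\B_j)_j$. Then $\meas{p_n^\pm}\weak\nu+\theta\delta_{\pm r}$, which is the law of $\X_0\pm r\Pp$. By \eqref{eq:iter} and $N$ applications of Proposition~\ref{prop:cont},
\[
\meas{T_n^Np_n^\pm}\weak\mu_{\Y\pm r\W},\qquad\text{where }\ \Y=\Pi_N\X_0\Pi_N^*+\Ss_N,\quad\W=\Pi_N\Pp\,\Pi_N^* .
\]
Write $\K=\K_N$. By freeness, $\tau(1-\K)=\min\{\rho,\theta\}=\theta$. Let $\lambda=\mu_{\K\Y\K}-\theta\delta_0$ be the spectral measure of the compression of $\Y$ to the range of $\K$.

We now let $r\to\infty$. Put $R=(z-\Y\mp r\W)^{-1}$. The operators $\pm r\W R=(z-\Y)R-1$ are bounded in measure, so $\W R\to0$ in measure. Multiplying by the inverse of $\W$ on its support gives $(1-\K)R\to0$. In the same way, $R(1-\K)\to0$. Since $\K(z-\Y)R=\K$, it follows that $R$ converges in measure to the inverse of $\K(z-\Y)\K$ on the range of $\K$. As $\|R\|\le1/\im z$, we obtain $\mu_{\Y\pm r\W}\vague\lambda$. Because $\Y-r\W\le\Y\le\Y+r\W$, the missing mass $\theta$ goes to $\pm\infty$, respectively.

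Thus both outer terms in \eqref{eq:sandwich} tend to $\alpha_\lambda+\pi\theta$ as first $n\to\infty$ and then $r\to\infty$. The middle term does not depend on $r$, so $G_{T_n^Np_n}\to G_\lambda$. On the other hand, \eqref{eq:almost} gives $G_{T_n^Np_n}-G_{p_n}\to0$. Hence $\lambda=\nu$, that is,
\[
\K_N(\Pi_N\X_0\Pi_N^*+\Ss_N)\K_N\sim\nu+\theta\delta_0\qquad\text{for every }N .
\]
By Lemma~\ref{lem:Pi}, $\K_N\Pi_N\X_0\Pi_N^*\K_N\to0$ in measure. This proves (iii).

\emph{Proof of (i).}
If $\beta=0$, then $\tau(\log^+|\B|)<\infty$ by Fatou's lemma. So Theorem~\ref{thm:free}(i) gives the unique solution $\mu_\X=\lim_N\mu_{\Ss_N}$. By (ii), $\theta=0$, and (iii) applies with $\K_N=1$. The vague limit is the probability measure $\mu_\X$, so the convergence is weak. If $\A\ne0$ and $\beta>0$, then $\rho>0$, and (ii) gives $\theta>0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 6.3]{LK}. Consider an admissible sequence satisfying the hypotheses of that theorem other than \eqref{eq:old}. The polynomial $p_{xA_n+yB_n}$ is obtained by applying the defining convolutions to $(z-x)^n$, with the additive factors dilated by $y$. The root-preserving properties of $\boxplus_n$ and $\boxtimes_n$ show that the pairs are $n$-hyperbolic.

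Write the limiting affine map of \cite{LK} as $\Y\mapsto\mathbb G\Y\mathbb G^*+\B$, and put $\A=\mathbb G\mathbb G^*$. By \cite[Corollary 2.16]{LK}, the pairs converge to $(\A,\B)$. By polar decomposition, the limiting equation is \eqref{eq:free}. Finally, \eqref{eq:old} implies $\tau(\A)<1$, and it implies $\beta=0$ because $b_n(K)\le\E[B_n]/K$.

The critical Jacobi family of \cite[Section 3]{LK} is covered too. There $B_n=A_n$, $\E[A_n]=1$ and $\E[A_n^2]=\frac{an-1}{an+1}<1$.
\end{remark}

\begin{remark}
The restrictions in Theorem~\ref{thm:main}(i) are needed. If $\A=1$, then \eqref{eq:free} has no solution for $\B\ne0$, and every law is a solution for $\B=0$. If $A_n=0$, then $p_n=p_{B_n}$, and the root distributions converge whatever the value of $\beta$. If $\E[A_n^2]\ge1$, then by Theorem~\ref{thm:real}(ii) there is no real-rooted solution of degree $n$, unless $\Bb_n$ is a multiple of $1-\Ab_n$.
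\end{remark}

\end{document}
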